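\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\td}{\tilde{\partial}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Weakly distance-regular circulants]{Weakly distance-regular circulants with arbitrary types of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Munemasa, Wang, Yang and Zhu determined the weakly distance-regular circulants of one type of arcs. We remove the restriction on the arcs: a circulant is weakly distance-regular if and only if it is assembled from layers in an explicit list, and an explicit distance function separates the resulting cells. As a consequence, every weakly distance-regular circulant is weakly distance-transitive.
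\end{abstract}

\keywords{association scheme; Schur ring; weakly distance-regular digraph; circulant}
\subjclass[2010]{05E30}
\maketitle

\section{Introduction}

Wang and Suzuki \cite{WS} carried distance-regularity (see \cite{BCN}) over to digraphs by measuring distance in both directions. In a finite strongly connected digraph $\Gamma$, the \emph{two-way distance} from $x$ to $y$ is $\td(x,y)=(\partial(x,y),\partial(y,x))$. The digraph is \emph{weakly distance-regular} if the partition of $V\Gamma\times V\Gamma$ by two-way distance is an association scheme, and \emph{weakly distance-transitive} if its automorphism group is transitive on each member of this partition. An arc $(x,y)$ has \emph{type} $(1,\partial(y,x))$. We allow $\Gamma$ to be undirected.

A \emph{circulant} is a Cayley digraph $\Cay(G,S)$ of a cyclic group $G$, which we write additively. We denote by $C_r$ the directed cycle, by $P(p)$ the Paley digraph of prime order $p\equiv3\pmod4$, and by $\Gamma\times\Sigma$ and $\Gamma[\Sigma]$ the direct and lexicographic products. We put $A^\#=A\setminus\{0\}$.

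Miklavi\v c and Poto\v cnik \cite{MP} proved that the distance-regular circulants are the cycles, the complete graphs, the complete multipartite graphs, the crown graphs $K_2\times K_m$ with $m$ odd, and the Paley graphs of prime order. Munemasa, Wang, Yang and Zhu \cite[Theorem 1.2]{MWYZ} proved that the other weakly distance-regular circulants of one type of arcs are
\[C_r[\overline K_l],\quad P(p)[\overline K_l],\quad C_3\times K_h,\quad \Cay(\Z_{13},\{1,3,9\})[\overline K_l].\]
They announced a sequel on several types of arcs, which to our knowledge has not appeared. Related classifications assume that the scheme is thin, quasi-thin or thick \cite{Su,YLW20,YW}, that the valency or the diameter is small \cite{WY,YLW16}, or that the circulant is $2$-distance-transitive \cite{JL}.

In this paper, we treat all weakly distance-regular circulants, with no assumption on the arcs, the girth or the order. The statement needs three definitions.

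\begin{defin}\label{triple}
Let $V$ be a cyclic group, $y\in V$ an element of order $r\geq2$, and $Z$ a generating subset of $V$. We call $(V,y,Z)$ a \emph{mixed triple} if it is of one of the following kinds. In each case we specify a partition of $V$ into \emph{parts}.
\begin{enumerate}[(a)]
\item $Z$ is a coset of a subgroup $F$ of index $2r$ and of order coprime to $r$, and $y\in Z+Z$. The parts are the nonempty sets $\{iy\}$, $iy+F^\#$ and $iy+Z$.
\item $V=\Z_{2r}\times F$ with $|F|\geq3$, $y=(2,0)$ and $Z=\{1\}\times F^\#$. The parts are the sets $\{i\}\times\{0\}$ and $\{i\}\times F^\#$.
\item $V=\Z_n$, $y=1+\kappa$ and $Z=\{1,\kappa\}$, where $\kappa^2=1$ and $\kappa\neq\pm1$. The parts are the sets $\{u,\kappa u\}$.
\end{enumerate}
\end{defin}

\begin{defin}
A \emph{layer} is a nontrivial cyclic group $V$ with a partition into \emph{parts} and two subsets, the \emph{top} $T$ and the \emph{side} $D$, of one of the following forms.
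\begin{enumerate}[(L1)]
\item $V=H\times U$ with $T\subseteq H$ and $D\subseteq U$. The graph $\Sigma=\Cay(U,D)$ is distance-regular, possibly with one vertex, and $\Theta=\Cay(H,T)$ is one of
\begin{gather*}
C_r\ (r\geq3),\qquad \Cay(\Z_{2r},\{1,2\})\ (r\geq2),\qquad P(p)\ (p>3),\\
C_3\times K_h\ (h>3,\ 3\nmid h),\qquad \Cay(\Z_{13},\{1,3,9\}).
\end{gather*}
The parts are the products of the two-way distance classes of $\Theta$ and $\Sigma$ about $0$.
\item $(V,y,Z)$ is a mixed triple with $|Z|>1$, with its parts, and $T=\{y\}\cup Z$. Either $D=\emptyset$, or $D=(Z-Z)^\#$ and $|V:\gen D|=2r$.
\item $D=\emptyset$, and $\Cay(V,T)$ is a distance-regular graph, or $\Cay(\Z_8,\{1,2,3,6\})$, or
\[Q(p,m)=\Cay\Bigl(\Z_p\times\Z_m,\ \bigl(\Z_p^\#\times\{0\}\bigr)\cup\bigl\{(u,v)\mid(\tfrac up)(\tfrac vm)=1\bigr\}\Bigr),\]
where $p,m$ are primes with $pm\equiv3\pmod4$. The parts are the two-way distance classes about $0$.
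\end{enumerate}
\end{defin}

\begin{defin}
A \emph{tower} for $\Cay(G,S)$, where $S\subseteq G^\#$ generates $G$, consists of a chain $S=S_1\supsetneq\dots\supsetneq S_{t+1}=\emptyset$ and subgroups $L_i$ of $G_i:=\gen{S_i}$ such that the following hold for $1\leq i\leq t$.
\begin{enumerate}[(T1)]
\item $S_i\setminus S_{i+1}$ is a union of $L_i$-cosets.
\item $G_i/L_i$ is a layer. Its top is the image of $S_i\setminus S_{i+1}$, and its side consists of the nonzero elements in the image of $S_{i+1}$.
\item Every cell contained in $G_{i+1}$ is mapped onto a part of $G_i/L_i$.
\end{enumerate}
Here the \emph{cells} are $\{0\}$ and the nonempty sets $\{u\in G_j\setminus G_{j+1}\mid u+L_j\in C\}$, where $1\leq j\leq t$ and $C$ is a part of $G_j/L_j$.
\end{defin}

Distances are read off from a tower. For an element $v$ of a layer, let $\delta(v)$ be the least number of terms in a representation of $v$ as a sum of elements of $T\cup D$ with at least one term in $T$. For example, in (L1) we have $\delta(h,u)=\partial_\Theta(0,h)+\partial_\Sigma(0,u)$, where the first term is replaced by the girth of $\Theta$ if $h=0$. Write $\delta_i$ for this function on $G_i/L_i$. Sorting paths by the least $i$ such that they use $S_i\setminus S_{i+1}$, we obtain from (T1) that
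\begin{equation}\label{dist}
\partial(0,u)=\min\{\delta_i(u+L_i)\mid u\in G_i\}\qquad(u\neq0).
\end{equation}
The two-way distance from $0$ is constant on each cell (Proposition~\ref{group}). We call a tower \emph{separated} if distinct cells have distinct two-way distances. Our main theorem is as follows.

\begin{thm}\label{main}
A strongly connected circulant $\Cay(G,S)$ is weakly distance-regular if and only if it has a separated tower.
\end{thm}

Thus the possible structures are listed completely, and what remains for a given tower is to compare finitely many pairs of integers given by \eqref{dist}. We do not reduce this comparison to closed-form inequalities for towers of arbitrary height.

\begin{example}
A first layer with empty side gives a lexicographic product. The digraphs of \cite[Theorem 1.2]{MWYZ} have towers with $t=1$.

The Cartesian product of digraphs $\Theta$ and $\Sigma$ as in (L1) has a tower with $L_1=0$, and two-way distances add. Let $d$ be the diameter of $\Sigma$. For the five choices of $\Theta$, in the order listed, this tower is separated precisely when: $r$ is odd or $d<r/2$; $d<r/2$; always; $d\leq2$; $d=0$.

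For odd $r\geq3$, the digraph $\Cay(\Z_r\times\Z_4,\{(1,0),(1,2),(0,1)\})$ has a separated tower with $L_1=\gen{(0,2)}$. The first layer has $\Theta=C_r$ and $\Sigma=K_2$, and the second layer is $C_4$.
\end{example}

Distance-regular circulants are distance-transitive by \cite{MP}. The directed analogue also holds.

\begin{cor}\label{trans}
Every weakly distance-regular circulant is weakly distance-transitive.
\end{cor}

The paper is arranged as follows. Section 2 collects the tools. Section 3 determines the arcs of types $(1,1)$ and $(1,2)$, and Section 4 those of the remaining types. In Section 5 we split off one layer, and in Section 6 we prove Theorem~\ref{main} and Corollary~\ref{trans}. We use Theorem 1.1 and Proposition 5.10 of \cite{MWYZ}. Our division of arcs into pure and mixed ones is a variant of that in \cite{YLW20,YW}.

\section{Preliminaries}

For a subset $A$ of a cyclic group $G$, we write $jA$ for the $j$-fold sumset and $\rad(A)=\{g\mid g+A=A\}$. We call $A$ \emph{symmetric} if $A=-A$. A partition $\A$ of $G$ into \emph{classes} is a \emph{Schur partition} if $\{0\}$ is a class, the negative of a class is a class, and the class sums span a subring of $\Z[G]$. A union of classes is an \emph{$\A$-set}, and $u\sim v$ means that $u$ and $v$ lie in one class.

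We use the following facts without comment (see \cite{MuP}). Sums of $\A$-sets are $\A$-sets, and so are $\gen A$ and $\rad(A)$ for an $\A$-set $A$. The images of the classes modulo an $\A$-subgroup form a Schur partition. If $\{g\}$ and $C$ are classes, then so is $g+C$. Finally, the subgroup lattice of $G$ is distributive.

The next lemma rests on Schur's multiplier theorem and on the structure theory initiated by Leung and Man \cite{LM}.

\begin{lemma}[{see \cite[Section 4]{MWYZ}}]\label{structure}
Let $X$ be a class, $H=\gen X$ and $L=\rad(X)$.
\begin{enumerate}
\item The classes generating $H$ are the sets $\{mx\mid x\in X\}$ with $m$ coprime to $|G|$.
\item We may write $H/L=\Z_n\times U_1\times\dots\times U_k$ and $X/L=K\times U_1^\#\times\dots\times U_k^\#$, where $|U_i|>3$ and $K\leq\Z_n^\times$ has $\rad(K)=0$ in $\Z_n$. The classes of $H/L$ are the products of a $K$-orbit with sets $\{0\}$ or $U_i^\#$. In particular, they are all symmetric if $X$ is.
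\item Every class in $H$ has at most $|X|$ elements.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{drg}
Let $C\neq\{0\}$ be a symmetric class such that $C+C$ contains at most one class other than $\{0\}$ and $C$. Then $\Cay(\gen C,C)$ is distance-regular, and its spheres about $0$ are classes.
\end{lemma}
\begin{proof}
This is clear if the diameter is at most $2$. Otherwise the graph is amply regular, with parameters $k,\lambda,\mu$ say, and $k(k-\lambda-1)/\mu\leq k$ by Lemma~\ref{structure} (iii). By \cite[Theorem 1.5.5]{BCN}, a connected amply regular graph of diameter at least $3$ has $k\geq\lambda+\mu+1$, with equality only for polygons and Taylor graphs. So our graph is one of these, and is distance-regular. Its spheres of radius at least $3$ have the form $\{\pm u\}$. Since $\rad(C)=0$, they are classes by Lemma~\ref{structure} (ii).
\end{proof}

\begin{lemma}[{\cite[Theorem 1.1]{MWYZ}}]\label{four}
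Let a commutative association scheme be generated by a non-symmetric relation $R_1$ of valency $k_1>1$. Let $R_2\neq R_1,R_{1^*}$ be a non-symmetric relation of valency at most $k_1$, and suppose that $R_1^2\subseteq\{R_1,R_{1^*},R_2\}$ and $R_1R_{1^*}\subseteq\{R_0,R_1,R_{1^*},R_2,R_{2^*}\}$. Then the scheme has four non-diagonal relations. If it is pseudocyclic, then it is the cyclotomic scheme ${\rm Cyc}(13,4)$.
\end{lemma}

Until the end of Section 5, $\Cay(G,S)$ is a weakly distance-regular circulant. Put $\partial(u)=\partial(0,u)$ and $\td(u)=(\partial(u),\partial(-u))$. The nonempty sets $N_{a,b}=\{u\mid\td(u)=(a,b)\}$ form a Schur partition $\A$. We call the elements of $S$ \emph{arcs}, put $X_q=N_{1,q-1}$, and say for short that the arcs in $X_q$ have \emph{type $q$}.

A \emph{circuit} is a nonempty multiset of arcs with sum $0$. A circuit $A^aC^c$ has $a$ arcs in $A$ and $c$ arcs in $C$. A circuit containing an arc $x$ of type $q$ has length at least $q$, and is \emph{tight} for $X_q$ if it has length $q$. In that case the other arcs form a shortest path. Hence, if $q\geq3$ and $c$ is another arc of the circuit, then
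\begin{equation}\label{tight}
x+c\in X_{q-1}\cup N_{2,q-2},
\end{equation}
and $x+c\in N_{2,q-2}$ if an arc of type $q$ remains after $x$ and $c$ are removed. If $a,b,a',b'$ are arcs with $a+b\sim a'+b'$, then the pair $a,b$ in a circuit can be replaced by arcs from the classes of $a'$ and $b'$. We call this an \emph{exchange}.

Let $Y=X_r$ and $L=\rad(Y)$. We use the following terms.
\begin{itemize}
\item $Y$ is \emph{cyclic} if it is an element of order $r$ of $G/L$. Then $jY=N_{j,r-j}$ for $0<j<r$.
\item $Y$ is \emph{exceptional} if $r=3$ and $\Cay(\gen Y/L,Y/L)$ is one of the last three digraphs in (L1).
\item $Y$ is \emph{pure} if $r\geq3$ and $Y$ is cyclic or exceptional.
\item $Z=X_{r+1}$ is \emph{mixed} if $Y$ is cyclic, $Z+L=Z$ and $Y\subseteq Z+Z\subseteq Y\cup N_{2,r}$.
\item $X_{r+1}$ is \emph{subordinate} (to $Y$) if it is nonempty and contained in $L$.
\end{itemize}

\begin{lemma}[{\cite[Proposition 5.10]{MWYZ}}]\label{cyclic}
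If $q\geq4$ and $X_q+X_q$ meets $N_{2,q-2}$, then $X_q$ is cyclic.
\end{lemma}

If $X_q$ is cyclic and $q\geq 3$, then $N_{2,q-2}=2X_q$. So a tight circuit with two arcs in $X_q$ is a circuit $X_q^q$.

\section{Arcs of types $(1,1)$ and $(1,2)$}

In the rest of the paper we write
\[W=X_2,\qquad B=N_{2,2},\qquad \Omega=\{0\}\cup W\cup X_3\cup-X_3\cup B.\]
Thus $\Omega$ is the set of $u$ with $\partial(\pm u)\leq2$. If $W\neq\emptyset$, put $M=\rad(W)$, so that $M\subseteq W+W\subseteq\Omega$. We call $X_3$ \emph{sporadic} if $W\subseteq X_3+X_3$, $\gen{X_3}=\Omega$, and $\Cay(\Omega,W\cup X_3)$ is $\Cay(\Z_8,\{1,2,3,6\})$ or some $Q(p,m)$.

In this section, $X=X_3$ is nonempty, $H=\gen X$ and $L=\rad(X)$. Bars denote images in $H/L$, and $n,k,K,U_i$ are as in Lemma~\ref{structure} (ii). Note that $-1\notin K$.

\begin{prop}\label{three}
The class $X$ is mixed, sporadic or subordinate, or else $X$ is pure and all its tight circuits are of the form $X^3$.
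\end{prop}

\subsection{Symmetric classes in $X+X$}

\begin{lemma}\label{sym}
Suppose that $\bar X+\bar X$ contains a symmetric class. Then $X$ is mixed or sporadic, or $X$ is a coset and $X+X=B$.
\end{lemma}
\begin{proof}
The preimage of a symmetric class in $\bar X+\bar X=(K+K)\times\prod U_i$ lies in $W\cup B$. So there are one or two such classes. We make three observations in the ring $\Z_n$.
\begin{enumerate}[(1)]
\item If $w\in K+K$ has a symmetric orbit, then so does some $w'\in K+K$ with $ww'=0$. Indeed, we may take $w=1+a$ with $a\in K$. Choose $\varepsilon\in K$ with $\varepsilon w=-w$ and put $w'=1+\varepsilon$. Then $ww'=0$, that is, $aw'=-w'$.
\item If $w\in K+K$ and $w^2=0$, then $w=n/2$. Indeed, for $w=1+a$ we get $a^{2j}=1-2jw$, so $2w\in\rad(K)=0$.
\item If $n$ is even and $n/2\in K+K$, then $X+X\subseteq W\cup B$. Indeed, $-K=K+n/2$, so $X+X$ is symmetric and lies in $\Omega$. It misses $\pm X$, since $K+K$ contains no unit.
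\end{enumerate}

Suppose that there is one symmetric class. Then $k=0$, and $\bar X+\bar X=\{n/2\}$ by (1)--(3). So $X$ is a coset of $L$. If $X+X=B$, we are done. If $X+X=W$, then $X$ is mixed. If $X+X=W\cup B$, then $W+W\subseteq L\cap\Omega=\{0\}$, so $|W|=1$ and $X$ is mixed.

Suppose that there are two symmetric classes. Their preimages are $W$ and $B$. Hence $L\leq M\subseteq\Omega$, which forces $L=0$. If $|W|=1$, then $X$ is mixed by (3). Let $|W|>1$. By Lemma~\ref{structure} (i), $W$ does not generate $H$, so $W+W\subseteq\{0\}\cup W\cup B$. If $k>0$, then $k=1$ and $W=\{n/2\}\times U_1^\#$ by (1) and (2); but then $W+W\not\subseteq\Omega$. Hence $k=0$. By (1) and (2), $w^2\neq0$ and $wb=0$ for all $w\in W$ and $b\in B$.

If $B\subseteq W+W$, then $b^2=0$, so $B=\{n/2\}$ and $\gen W=\{0\}\cup B\cup W$. All elements of $W$ have the same order, so $|\gen W|=4$. By (3), $2\in\gen W$. Thus $n=8$, $X=\{1,3\}$ and $W=\{2,6\}$.

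Now let $B\not\subseteq W+W$. Then $W\cup\{0\}$ is a subgroup of odd prime order $p$. Since $w^2\neq0$, we have $H=\Z_p\times\Z_m$ with $p\nmid m$ and $m>1$. Let $K'$ be the projection of $K$ to $\Z_m$. It is symmetric, because $W\subseteq K+K$. So the set $\Z_p\times K'=X\cup(X+W)$ is symmetric and lies in $\Omega$. Therefore $B=\{0\}\times K'$, and $K$ has index $2$ in $\Z_p^\times\times K'$ and projects onto both factors. Thus
\[K=(Q^+\times K^+)\cup(Q^-\times K^-),\]
where $Q^+,Q^-$ are the squares and nonsquares of $\Z_p^\times$, and $K^+,K^-$ are the cosets of a subgroup $K^+$ of index $2$ in $K'$. If $K'+K'\subseteq K'\cup\{0\}$, then $m$ is prime, $K'=\Z_m^\times$, and we obtain $Q(p,m)$.

Assume that $v\in K^\sigma+K^\tau$ lies outside $K'\cup\{0\}$, where $\sigma,\tau$ are signs. Then $(u,v)\in X+X$ for $u\in Q^\sigma+Q^\tau$, and $(u,v)\in-(X+X)$ for $u\in Q^{-\sigma}+Q^{-\tau}$. No $(u,v)$ lies in $\Omega$, so these two sets of values $u$ are disjoint. Hence $\sigma=\tau$, and $p=3$ by the Cauchy--Davenport theorem. It follows that $(1,-1)\in K$ and $1+K^-\subseteq K'$.

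Take $u\neq0$ with $(u,v)\in X+X$. Then $-(u,v)=(u,-v)+(u,0)\in X+X+W$. Moreover $(u,v)$ is not an arc, as otherwise $(0,\pm v)\in S+W$ and $(0,v)\in\Omega$. So $(u,v)\in N_{2,3}$, and all the elements $v$ in question lie in one $K'$-orbit. By Lemma~\ref{drg}, $\Cay(\Z_m,K')$ is distance-regular. It is not complete, and adjacent vertices have at least $|K'|/2$ common neighbours. By the list of \cite{MP}, it is complete multipartite and not bipartite. As $K'$ consists of units, $m=\ell^j$ for an odd prime $\ell$ and $j\geq2$, and $K'=\Z_m^\times$. But then $K^+\supseteq1+\ell\Z_m$, contrary to $\rad(K)=0$.
\end{proof}

\begin{lemma}\label{WW}
If $X\subseteq W+W$, then $X\subseteq M$.
\end{lemma}
\begin{proof}
Suppose not. The class $X$ is symmetric modulo $M$, so $X+X$ meets $M$. Hence $M^\#=B\subseteq X+X$. Since $\gen W\neq H$ by Lemma~\ref{structure} (i), we have $W\not\subseteq X+X$. By Lemma~\ref{sym}, $M^\#=X+X$ is a coset. So $|M|=2$ and $X=\{x\}$. Now $x-W$ is a class meeting $W$, whence $x\in M$, a contradiction.
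\end{proof}

Consequently, if $W\neq\emptyset$, then (whether or not $X_3$ is empty)
\begin{equation}\label{Wdrg}
W+W\subseteq M\cup W\cup B,
\end{equation}
and Lemma~\ref{drg} applies to $W/M$.

\subsection{The pure case}
Suppose that $X$ is not mixed, sporadic or subordinate. By Lemmas~\ref{sym} and \ref{WW}, there is no circuit $X^2W$ or $XW^2$. So all tight circuits for $X$ are of the form $X^3$, and by Lemma~\ref{sym} again, $\bar X+\bar X$ contains no symmetric class. We keep these assumptions in this subsection. The next proof starts from the count in \cite[Lemma 2.7]{MWYZ}.

\begin{lemma}\label{over}
If there is a circuit $X_4^2X^2$, then $X$ is cyclic.
\end{lemma}
\begin{proof}
Put $Z=X_4$. By Lemma~\ref{cyclic} and the remark after it, $Z+Z$ misses $B$. So every circuit $z+z'+x+x'=0$ of the given form has $z+z'\in X$ and $z+x\in B$. In particular $|B|\leq|Z|$. Let $s$ be the number of representations of an element of $B$ in $Z+X$, and put $A(z)=\{x\in X\mid z+x\in B\}$. Then $|A(z)|=s|B|/|Z|\leq s$. For $x\in A(z)$, the $s$ representations $-z-x=z'+x'$ give $s$ distinct elements $x'\in A(z)$, hence all of them. Therefore $A(z)+A(z)\subseteq-X$.

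For $x_0\in X$, let $J(x_0)=\{x\in X\mid x_0+x\in-X\}$. These sets have a common positive size, and they cover $X$. Put $J=J(x_0)$ and write $x_0=z+z'$. Then $J\subseteq A(z)$, so $J(x)=J$ for all $x\in J$. Consequently $-(J+J)\subseteq J$. Thus $J$ is a coset of a subgroup $F$, and $3J=F$. Since $G$ is cyclic, $F$ does not depend on $x_0$. So $F\leq L$ and $|H/L|=3$.
\end{proof}

\begin{lemma}\label{pure3}
The class $X$ is pure, $S\cap H\subseteq X\cup L$, and every class in $H\setminus L$ is a union of $L$-cosets. If $\bar X=\{1\}\times\Z_h^\#\subseteq\Z_3\times\Z_h$, then the preimages of $(2,0)$ and $\{0\}\times\Z_h^\#$ are $N_{2,4}$ and $N_{3,3}$.
\end{lemma}
\begin{proof}
We may assume that $X$ is not cyclic. There is no circuit $X^2C^2$ with $C\neq X$ a class of arcs: for $C=X_4$ this is Lemma~\ref{over}, and $C=W$ would give $X\subseteq W+W$. It follows that
\begin{equation}\label{inH}
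x\in X,\ c\in S,\ x+c\in\Omega\quad\Longrightarrow\quad c\in H.
\end{equation}
Since $0\in3K$, the number $n$ is odd and $0\in3C$ for every class $C$ of $H/L$. So a class of arcs $C\subseteq X+X$ gives a circuit $X^2C^2$. Hence
\begin{equation}\label{XX}
X+X\subseteq X\cup-X\cup N_{2,3}\cup N_{2,4}.
\end{equation}

We use a hexagon argument from \cite[Lemma 6.8]{MWYZ}. Let $x_1+x_2+x_3=x_1'+x_2'+x_3'=0$ in $\bar X$, with all $b_i=x_i+x_i'$ in one class. Suppose that $\partial(-b)\geq s$ for all $b$ in the preimage of that class. Put $e=b_1+x_2=-(x_2'+b_3)$. Since $-e+x_2=-b_1$ and $e+x_2'=-b_3$,
\begin{equation}\label{hex}
s-1\leq\partial(\pm u)\leq3\quad\text{for every preimage $u$ of $e$.}
\end{equation}

\textbf{Case 1.} $k=0$ and $|K|$ is odd.

No nonzero class of $H/L$ is symmetric. Suppose that the class of $1+a$, with $a\in K$, has preimage $N_{2,4}$. Take $x_1=1$ and $x_i'=ax_i$. By \eqref{hex}, $e$ has a symmetric class. So $e=0$ and $1+a\in-\bar X$, a contradiction. Thus the only possible class in $\bar X+\bar X$ other than $\pm\bar X$ is $\bar N_{2,3}$.

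A nonzero class in $\bar X-\bar X$ is the image of $\pm X$, $\pm N_{2,3}$ or $\pm X_4$. Suppose that $\bar X_4$ is such a class. Choose $v,v'\in X_4$ with $\bar v+\bar v'\in-\bar X_4$. Then $v+v'\in X-X$ has $\partial(v+v')\leq2$, and its image is not in a symmetric class, in $\pm\bar X$ or in $\bar X_4$. So $v+v'\in N_{2,3}$, and $\bar X_4=-\bar N_{2,3}$.

It follows that either $H/L=\{0\}\cup\pm\bar X$, or Lemma~\ref{four} applies and $H/L$ has four nonzero classes. If $n$ is composite, then $n=p^2$ for a prime $p$ and $K$ has index $2$ in $\Z_n^\times$, contrary to $\rad(K)=0$. So $n$ is prime. We obtain $P(n)$ or, as cyclotomic schemes are pseudocyclic, $\Cay(\Z_{13},\{1,3,9\})$. Every class in $H\setminus L$ is now a multiple of $X$ by a unit, and so contains three elements with sum $0$. The other assertions follow.

\textbf{Case 2.} $k>0$ or $|K|$ is even.

Take $\varepsilon\in K$ with $\varepsilon^2=1$ and a subset $I\subseteq\{1,\dots,k\}$. Then $\bar X+\bar X$ has an element with first coordinate $1+\varepsilon$ whose other coordinates vanish exactly on $I$. Distinct pairs $(\varepsilon,I)$ give classes generating distinct subgroups. By \eqref{XX} there are at most three pairs, and their number is a power of $2$. So either $k=1$ and $|K|$ is odd, or $k=0$ and $K$ has a unique involution. In both cases $H/L=H^+\times H^-$ with nontrivial factors, where the automorphism $\varepsilon=(1,-1)$ preserves $\bar X$; in the first case $H^-=U_1$.

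A symmetric class with the same projection to $H^-$ as $\bar X$ lies in $H^-$. This is clear if $k=1$. If $k=0$, the cyclic Sylow $2$-subgroup of $K$ acts faithfully on $H^-$, so $\varepsilon$ is its only element acting there as $-1$.

Let $x_1,x_2,x_3\in\bar X$ have sum $0$ and $H^+$-components $1,\omega,\omega'$, and put $x_i'=\varepsilon x_i$. Then $b_1=(2,0)$, and the $H^+$-component of $e$ is $1-\omega'$. Either the preimage of the class of $b_1$ is $N_{2,4}$, or $\bar N_{2,3}\subseteq H^+$. In both cases \eqref{hex} shows that $e$ has a symmetric class. Hence $\omega'=1$, and likewise $\omega=1$, so $H^+=\Z_3$. As the class of $b_1$ is not symmetric, $\bar X=\{1\}\times E$ for a symmetric class $E$ generating $H^-$. By \eqref{XX} and Lemma~\ref{drg}, $\Cay(H^-,E)$ is distance-regular. It has triangles, so $E+E=H^-$ by the list of \cite{MP}. Thus $X+X$ is the preimage of $\{2\}\times H^-$.

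Let $c\in S\cap H$. By \eqref{XX}, $\bar c$ does not have first coordinate $2$, and if it has first coordinate $1$, then $c\in X$. Let $\bar c=(0,v)$. For $x\in X$ we have $-(x+c)\in(X+X)\cap\Omega$, so $x+c\in X$. Hence $c\in L$. This proves $S\cap H\subseteq X\cup L$.

Suppose that $x,x'\in X$ and $x+x'\in N_{2,3}$, say $x+x'+c_1+c_2+c_3=0$ with $c_i\in S$. Then $x+c_i\in\Omega\cup N_{2,3}\cup X_4$, and in the last case $x'+(x+c_i)\in\Omega$. By \eqref{inH} and $N_{2,3}\subseteq H$, every $c_i$ lies in $H$. Comparing first coordinates, we see that one of them lies in $X$ and two lie in $L$. So $-(x+x')\in X$, a contradiction. Therefore $E+E=E\cup\{0\}$, and the preimage of $(2,0)$ is $N_{2,4}$. So $E=(H^-)^\#$, and $h=|H^-|$ exceeds $3$. Finally, let $\bar u\in\{0\}\times E$. Then $u\in3X$ and $u+X$ meets $N_{4,2}$, so $\partial(u)=3$.
\end{proof}

This completes the proof of Proposition~\ref{three}.

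\section{Arcs of arbitrary type}

\begin{lemma}\label{mixed}
Let $Z=X_{r+1}$ be mixed, $L=\rad(X_r)$, $V=\gen Z/L$, and let $y\in V$ be the image of $X_r$. Then $(V,y,Z/L)$ is a mixed triple whose parts are the classes of $V$. There is a homomorphism $\theta:V\to\Z_r$, constant on classes, with
\begin{equation}\label{theta}
\theta(y)=2,\qquad\theta(Z/L)=1,\qquad-C=C-\theta(C)y\quad\text{for every class $C$.}
\end{equation}
\end{lemma}
\begin{proof}
Write $\bar Z=Z/L$. As $\{y\}$ is a class in $\bar Z+\bar Z$, we have $y-\bar Z=\bar Z$. By Lemma~\ref{structure} (iii), $|\bar Z+\bar Z|\leq|\bar Z|+1$. Kneser's theorem \cite{Kn} gives $|\bar Z+\bar Z|\geq2|\bar Z+F|-|F|$, where $F=\rad(\bar Z+\bar Z)$. It follows that $\bar Z$ is a coset of $F$, or a coset of $F$ with one point removed and $|F|\geq3$, or a set of two elements which is not a coset.

Let $\bar Z$ be a coset. If $F\neq0$, then $y+F^\#$ is the image of $N_{2,r}$. This class misses $\gen y$, since $0\notin\bar Z+\bar Z$. So $F\cap\gen y=0$. Also $\bar Z$ misses $\gen y$, and we are in case (a).

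Let $\bar Z=z+F^\#$. Then $2z=y$, and $\{z\}$ and $F^\#$ are classes, so $\gen z\cap F=0$. If $z\in\gen y$, then $r$ is odd and $rz=0$. As $3z\in3\bar Z$, this gives a circuit $Z^3X_r^{(r-3)/2}$, which is too short. So we are in case (b). In the remaining case, Lemma~\ref{structure} (ii) gives (c).

For $\theta$, take $V\to V/F=\Z_{2r}\to\Z_r$ in (a) and (b), and reduction modulo $r$ in (c). Then \eqref{theta} is immediate.
\end{proof}

\begin{prop}\label{types}
Let $q\geq3$ and $X=X_q\neq\emptyset$. One of the following holds.
\begin{enumerate}
\item $X$ is pure, and all its tight circuits are of the form $X^q$.
\item $X$ is mixed, and $X_{q-1}$ is $W$ or satisfies {\rm(i)}.
\item $X$ is subordinate, and $X_{q-1}$ is $W$ or satisfies {\rm(i)}. If $q\geq4$, then either $X$ is cyclic and its tight circuits lie in $X\cup X_{q-1}$, or $X+X\subseteq X\cup N_{2,q-1}$.
\item $q=3$ and $X$ is sporadic.
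\end{enumerate}
\end{prop}

We note two consequences, which are also used inductively. In (i) we have $S\cap\gen X\subseteq X\cup\rad(X)$. In (iii), since $X+X\not\subseteq X$,
\begin{equation}\label{sub}
X+X\text{ meets }N_{2,q-2}\text{ or }N_{2,q-1}.
\end{equation}

\begin{proof}
We use induction on $q$. By Proposition~\ref{three}, let $q\geq4$. Put $N=N_{2,q-2}$ and $X'=X_{q-1}$.

\textbf{Case 1.} $X+X$ meets $N$.

By Lemma~\ref{cyclic}, $X$ is cyclic. If (i) fails, some tight circuit has exactly one arc $x\in X$. Since $N=2X$, \eqref{tight} gives $x+c\in X'$ for every other arc $c$ of such a circuit. Fix $c$. Any tight circuit for $X'$ through $x+c$ gives another such circuit, so $x+c'\in X'$ for all its remaining arcs $c'$.

If $X'$ is subordinate or mixed, take $c'\in X_{q-2}$. Then $-x\in X_{q-2}$ or $-x\in X'$ respectively, which is absurd. If $X'$ is sporadic, then $x\in\gen{X'}=\Omega$, which is also absurd. So $X'$ satisfies (i), and $x\in X'-X'$. Hence $x\in\rad(X')$ and $c\in X'$. Thus (iii) holds.

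\textbf{Case 2.} $X+X$ misses $N$, but some tight circuit has two arcs $x,x'\in X$.

Here $x+x'\in X'$. Every circuit $x+x'+c_1+\dots+c_{q-2}=0$ has $x+c_i\in N$ for all $i$.

Suppose that $X'$ is mixed or sporadic. We can take $c_1\in X'$ and the other $c_i$ in $X_{q-2}$. An exchange of $x+c_1$ against $x+c_2$ gives a circuit $X^2X_{q-2}^{q-2}$. So $X'\subseteq\gen{X_{q-2}}$, which is false.

Suppose that $X'\subseteq L:=\rad(X_{q-2})$. Taking all $c_i\in X_{q-2}$, we see that $\partial(-u)\leq q-2$ for all $u\in N+L$. We apply \eqref{sub} to $X'$. If $X'+X'$ meets $N$, then $N\subseteq L$ and $-x\in X_{q-2}$. Otherwise we can take $c_1\in X'$, and then $x\in N+L$. Both are impossible.

So $Y:=X'$ satisfies (i). It is cyclic, by Lemma~\ref{over} if $q=4$. Put $r=q-1$ and $L=\rad(Y)$. As $Y\subseteq X+X$, we have $-X+L=X+(r-1)Y$. Every $u\in X+Y$ therefore has $\partial(-u)=r-1$, and $u\notin Y$ because $X\not\subseteq L$. So $X+Y=N_{2,r-1}$. By Lemma~\ref{structure} (iii), $|X+L|\leq|X|$, that is, $X+L=X$. Next, $-(X+X)=X+X+(r-2)Y$ gives $X+X\subseteq X\cup Y\cup N_{2,r}$. If $X\subseteq X+X$, there is a tight circuit $X^3Y^{r-2}$, and $X+X$ meets $N$. Hence (ii) holds.

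\textbf{Case 3.} Every tight circuit has exactly one arc in $X$.

We first show that it suffices to find $s<q$ with $X\subseteq\gen{X_s}$. We may assume that $X_s$ is not subordinate, by passing to $X_{s-1}$. It is not sporadic, since $X\not\subseteq\Omega$. If $X_s=W$, then $X$ is symmetric modulo $M$, and there is a circuit $X^2W^2$. If $X_s$ is mixed, then \eqref{theta} gives a circuit $X^2X_{s-1}^j$ with $j\leq s-1$. These circuits have length at most $q$, contrary to our assumption. So $X_s$ satisfies (i), $X\subseteq\rad(X_s)$, and there is a circuit $XX_s^s$. Hence $s=q-1$. For $u\in X+X$ we have $\partial(-u)\leq q-1$, with equality by our assumption. Thus (iii) holds.

Let $x+c_1+\dots+c_{q-1}=0$ with $x\in X$. If $x+c_i\in N$ for all $i$ in every such circuit, then repeated exchanges move all $c_i$ into the class of $c_1$, and we are done. By \eqref{tight}, we may thus assume that $x+c\in X'$ for an arc $c$ of type less than $q$. If $q=4$ and $X_3$ does not satisfy (i), then $\gen{W,X_3}$ is $\gen W$ or $\gen{X_3}$, and we are done.

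Otherwise let $Y=X_r$ be $X'$ if $X'$ satisfies (i), and $X_{q-2}$ if not. Then $Y$ satisfies (i), and $H=\gen{X',Y}$ is generated by $X'$ or by $Y$. Suppose that $x\notin H$, so that $c\notin H$. A tight circuit through $x+c$ containing an arc $y\in Y$ gives a tight circuit containing $x,c,y$. Here $x+y\in N$, $\partial(c+y)=2$, and $r-1\leq\partial(-c-y)\leq q-2$. If $c+y\in N$, an exchange produces a second arc in $X$. Hence $r=q-2$, $c+y\in N_{2,r-1}$ and $x+y\in N_{2,r}$. But $H$ contains one of these two classes: by \eqref{sub} if $X'$ is subordinate, and because $X'+Y=N_{2,r-1}$ if $X'$ is mixed. This contradiction completes the proof.
\end{proof}

Inspecting the cases, we obtain the following.

\begin{cor}\label{one}
If $C$ is a class of arcs, then $C+C$ contains at most one class outside $\{0\}\cup S\cup-S$.
\end{cor}

\section{Splitting off a layer}

Let $S'\subseteq S$ be an $\A$-set, $G'=\gen{S'}$, and let $\partial'$, $\td'$ be the distance functions of $\Cay(G',S')$. We call $S'$ \emph{admissible with bound} $R$, where $3\leq R\leq\infty$, if the following hold.
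\begin{enumerate}[(A1)]
\item $S\cap G'=S'$.
\item $\min\{\partial(u),R\}=\min\{\partial'(u),R\}$ for all $u\in G'$.
\item The types in $S'$ are at most $R+1$ and different from $R$.
\item If $X_q\subseteq S'$ is subordinate and $X_{q-1}\not\subseteq S'$, then $q\geq4$ and $X_q$ is cyclic.
\end{enumerate}
The set $S$ is admissible with bound $\infty$. Fix an admissible set $S'$. By (A2), $\td(u)=\td'(u)$ whenever both entries of $\td'(u)$ are at most $R$. By (A3), two distinct types in $S'$ have sum at most $2R$. Every arc of $S'$ lies in a tight circuit inside $S'$.

A \emph{large block} consists of a pure class $Y=X_r\subseteq S'$ that is not subordinate to a class in $S'$, together with $Z=X_{r+1}$ if this is mixed and lies in $S'$. We call $r$ its type. Tight circuits for $Y$ inside $S'$ are of the form $Y^r$. If $W$ is nonempty and lies in $S'$, the \emph{small block} consists of $W$, together with $X_3$ if this is mixed or sporadic and lies in $S'$. Every class in $S'$ belongs to a block or is subordinate to a class of a block.

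For a block $\gamma$, let $H_\gamma$ be the subgroup it generates, and $L_\gamma$ the radical of its class of least type. Define $P_\gamma$ as follows:
\begin{itemize}
\item for a large block, $P_\gamma=\gen{N_{2,4}}$ in the case of $C_3\times K_h$, and $P_\gamma=\gen Y$ otherwise;
\item $P_\gamma=M$ if $\gamma=W$, and $P_\gamma=\gen W$ if $\gamma=W\cup X_3$.
\end{itemize}
All classes of $H_\gamma/P_\gamma$ are symmetric. For the small block, $P_\gamma\subseteq W\cup(W+W)$.

\emph{In this section we assume that there is a large block.} Choose a large block $\beta$ with $|L_\beta|$ maximal, where only blocks of type at least $5$ compete if there are any. Let $Y$, $Z$, $r$, $H$, $L$, $P$ belong to $\beta$, with $Z=\emptyset$ if $\beta=Y$. Put $S''=S'\setminus\beta$ and $U=\gen{S''}$. Bars now denote images in $\bar G=G'/L$, and $\Pi=\bar H\cap\bar U$. If $Y$ is cyclic, write $\bar Y=\{y\}$ and let $\theta:\bar H\to\Z_r$ be as in Lemma~\ref{mixed}; for $Z=\emptyset$ we define $\theta(iy)=2i$.

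\subsection{Intersections of blocks}

\begin{lemma}\label{PP}
For every block $\gamma\neq\beta$, we have $\bar P\cap\bar P_\gamma=0$.
\end{lemma}
\begin{proof}
Suppose that $P\cap P_\gamma$ contains a class $C$ outside $L$. Let $\gamma$ be small, so that $C\subseteq W\cup(W+W)\subseteq\Omega$. If $r\geq4$, then $C=B=2Y$, giving a circuit $Y^2W^2$. If $r=3$, then $C=\pm Y$, and $Y$ is subordinate to $W$. Both are impossible.

Let $\gamma$ be large, with pure class $Y'$ of type $r'$. We claim that $P\cap P_\gamma$ lies in $L$ or in $L_\gamma$. Otherwise it has an element $u\notin L\cup L_\gamma$. The claim is symmetric, so let $r\geq4$. The class of $u$ is a coset, and $\partial(u)+\partial(-u)=r$. Hence $Y'$ is neither cyclic nor of prime order modulo $L_\gamma$. So $\pm u\in N_{2,4}\subseteq Y'+Y'$ for one sign, and $r=6$. This gives a circuit $Y^4Y'^2$, a contradiction.

Thus $C\subseteq L_\gamma$. Since $C$ is a union of $L$-cosets, $L<L_\gamma$. By the choice of $\beta$, $r\geq5$ and $r'\leq4$. There is a proper divisor $j$ of $r$ with $jY\subseteq L_\gamma$, and hence a circuit $Y^jY'^{r'}$. So $j+r'>r$, which forces $(r,j,r')=(6,3,4)$. By Proposition~\ref{types}, no circuit shorter than this one meets both $Y$ and $Y'$. Therefore $2Y+Y'$ and $Y+2Y'$ both meet $N_{3,4}$. As they are cosets of $L+L_\gamma$ and $\A$-sets, they coincide, and so $Y$ meets $Y'$. This is absurd.
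\end{proof}

\begin{lemma}\label{Pi}
\leavevmode
\begin{enumerate}
\item If $Y$ is exceptional, then $\Pi=0$.
\item If $Y$ is cyclic, then $\theta(\Pi)=0$, so all classes in $\Pi$ are symmetric.
\item If $r=4$, then $2y\notin\bar U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By distributivity, $\Pi$ is the sum of the groups $\bar H\cap\bar H_\gamma$ with $\gamma\neq\beta$. We consider one such $\gamma$.

(i) By Lemma~\ref{PP}, $\bar P\not\leq\bar H_\gamma$, since $\bar P$ has non-symmetric classes and $\bar H_\gamma/\bar P_\gamma$ has none. So $\bar H\cap\bar H_\gamma\neq0$ only in the case of $C_3\times K_h$, with $N_{3,3}\subseteq H_\gamma$ and $N_{2,4}\not\subseteq H_\gamma$. By the choice of $\beta$, either $\gamma=W$ or $\gamma$ has type $4$, and $N_{3,3}\not\subseteq L_\gamma$. Hence $N_{3,3}$ has at least $h-1\geq3$ elements modulo $L_\gamma$. If $\gamma=W$, this is impossible, since spheres of radius at least $3$ in a distance-regular circulant have at most two points. If $\gamma$ has type $4$, then $N_{2,4}\not\subseteq H_\gamma$ shows that all classes of $H_\gamma/L_\gamma$ are singletons, again a contradiction.

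(ii) Put $Q=\bar H\cap\bar P_\gamma$. By Lemma~\ref{PP}, $Q\cap\gen y=0$. So $|Q|$ is coprime to $r$, and $\theta(Q)=0$. Let $u\in\bar H\cap\bar H_\gamma$. There is $u'\sim u$ with $u+u'\in Q$, whence $2\theta(u)=0$. We may therefore assume that $r$ is even. The $2$-components $u_2,u_2'$ of $u,u'$ satisfy $u_2+u_2'=0$ and $\theta(u)=\theta(u_2)$. In Definition~\ref{triple} the group $F$ has odd order, so either $u_2'=u_2$, or we are in case (c) and $u_2'=\kappa u_2$. In the first case $u_2\in\gen{(r/2)y}\leq\ker\theta$. In the second, $\theta(u_2)y=(1+\kappa)u_2=0$.

(iii) Otherwise $B=2Y\subseteq H_\gamma\setminus P_\gamma$ for some $\gamma$, which is small or has type $3$. Type $3$ is excluded by Lemma~\ref{pure3}. There are no circuits $Y^2W^2$ or $Y^2X_3^2$, so $B$ lies neither in $W+W$ nor in $X_3+X_3$. Hence $X_3$ is not sporadic. By \eqref{Wdrg} and the definition of a mixed class, $H_\gamma\setminus P_\gamma$ is $W$ or $X_3\cup-X_3$, a contradiction.
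\end{proof}

If $Y$ is cyclic, we extend $\theta$ to $\bar G=\bar H+\bar U$ by $\theta(\bar U)=0$; it is still constant on classes. If $Y$ is exceptional, we let $\theta$ be the projection of $\bar G=\bar H\times\bar U$ onto $\bar H$; it maps classes to classes.

\subsection{The side}
Call the nonzero elements of $\bar S'$ \emph{letters}. Those in $\bar Y\cup\bar Z$ are \emph{top letters}, and the others are \emph{side letters}. A \emph{word} is a multiset of letters, and a \emph{relation} is a word with sum $0$. Since $\beta+L=\beta$, a word containing a top letter lifts to a path in $\Cay(G',S')$ from $0$ to any prescribed preimage of its sum. In particular, a relation containing both kinds of letters has length greater than $r$. Fix a relation $y_1+\dots+y_r=0$ in $\bar Y$, and put $e_i=y_1+\dots+y_i$.

\begin{lemma}\label{exchange}
\leavevmode
\begin{enumerate}
\item Let $\mathcal N$ be a nonempty union of classes of side letters. Take a shortest relation containing a top letter and a letter of $\mathcal N$. If it has at least two letters in $\mathcal N$, then it consists of $r$ letters of $\bar Y$ and two letters $w,-w$.
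\item A relation containing both kinds of letters has length at least $r+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\lambda$ be the length of the relation, and let $w,w'$ be two of its letters in $\mathcal N$. Adding $y_1,\dots,y_r$ to the image of a tight circuit shows that $\lambda\leq2R$. Split the relation into two words of lengths $a$ and $b$, each containing a top letter and a letter of $\mathcal N$. By minimality, every preimage $u$ of the sum of the first word has $\td'(u)=(a,b)$. We take $a=\lfloor\lambda/2\rfloor$, so that $a,b\leq R$. Then all such splittings give sums in a single class.

If $Y$ is exceptional, the top letters sum to $0$ by Lemma~\ref{Pi} (i), so there are three of them by minimality. Suppose that there is a third side letter. Then one splitting has two top letters in its first word and another has one. The corresponding values of $\theta$ lie in $-\bar Y$ and $\bar Y$, a contradiction. So the assertion holds.

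Let $Y$ be cyclic, and let $t$ be the number of top letters. Their $\theta$-values sum to $0$, so $t\geq2$. Swapping two top letters across a splitting shows that they have equal $\theta$-values. So all top letters lie in $\bar Y$ or all lie in $\bar Z$. By Lemma~\ref{Pi} (iii), $t\geq3$. A third side letter could then be swapped with a top letter, changing $\theta$. So $w,w'$ are the only side letters. If the top letters lie in $\bar Y$, then $r\mid2t$ and $r-2<t\leq r$, whence $t=r$ and $w'=-w$.

Suppose that they lie in $\bar Z$, so that $r\mid t$. The element $w+w'\in\Pi$ has a symmetric class, so its negative is also a sum of two side letters. Hence $\lambda\leq r+4$ and $t=r$. By minimality no two top letters have sum $y$, so $|\bar Z|>1$ and $N_{2,r}\subseteq Z+Z$. Now $r\leq R$ by (A3). So for a top letter $z$ of the relation, the preimages of $z+w$ lie in $N_{2,r}$. This contradicts $\theta(z+w)=1$.

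(ii) Suppose that such a relation has length $r+1$. By (i), applied to the set of all side letters, it has just one side letter $c$, and $c\in\Pi^\#$. So $Y$ is cyclic. Applying $\theta$, we see that the $r$ top letters lie all in $\bar Y$ or all in $\bar Z$. The first case gives $c=0$. The second gives a tight circuit with three arcs in $Z$, although $Z+Z$ misses $N_{2,r-1}$.
\end{proof}

\begin{lemma}\label{side}
Suppose that the set $D$ of side letters is nonempty. Then $D$ is a symmetric class, $\Cay(\bar U,D)$ is distance-regular, and its spheres are classes. If $|\bar Z|>1$, then $D=(\bar Z-\bar Z)^\#$. Any class subordinate to $Y$ is cyclic.
\end{lemma}
\begin{proof}
Let $D_0$ be the set of side letters $w$ such that $-w$ is a letter. By Lemma~\ref{exchange} (ii), for $w\in D_0$ and $0<i<r$, the preimages of $e_i+w$ have $\td'=(i+1,r-i+1)$. For $i=\lfloor r/2\rfloor$ both entries are at most $R$. So the elements $e_i+w$ lie in one class, and $D_0$ is empty or a symmetric class.

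Let $D_0\neq\emptyset$. If $X_{r+1}$ is a nonempty subset of $S'$, then $r\leq R$, so the preimages of $y_1+D_0$ lie in $N_{2,r}$. If $|\bar Z|>1$, this gives $D_0=(\bar Z+\bar Z-y)^\#=(\bar Z-\bar Z)^\#$. It also shows that $N_{2,r}\not\subseteq L$. So a class subordinate to $Y$ is cyclic by Proposition~\ref{types} (iii).

We claim that no $x\in D\setminus D_0$ satisfies $-x=c+c'$ with $c,c'\in D$. Suppose otherwise, and let $u_i$ be a preimage of $e_i+x$, where $0<i<r$. Then
\[\td'(u_i)=(i+1,r-i+2).\]
Indeed, the upper bounds are clear. A shorter word for $u_i$ would give a relation of length at most $r+2$ containing a top letter, $c$ and $c'$. By Lemma~\ref{exchange}, $c+c'=0$, which is false. A shorter word for $-u_i$ would give a relation of length at most $r+2$ containing a top letter and $x$. Then either $x\in\Pi$, or $-x$ is a letter by Lemma~\ref{exchange}; both imply $x\in D_0$. Now take $i=\lceil r/2\rceil$. Since $x$ comes from an arc of type at least $3$, we have $r+3\leq2R$. Hence $u_i\sim-u_{r-i+1}$. But their $\theta$-values are $2i$ and $2i-2$ if $Y$ is cyclic, and lie in $-\bar Y$ and $\bar Y$ if $Y$ is exceptional. This proves the claim.

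By the claim, $D_0+D_0$ contains no letter outside $D_0$, nor the negative of one. By Corollary~\ref{one} and (A1), Lemma~\ref{drg} applies to $D_0$ when it is nonempty. In particular, all classes in $\gen{D_0}$ are symmetric.

It remains to show that $D=D_0$. Otherwise apply Lemma~\ref{exchange} (i) to $\mathcal N=D\setminus D_0$. The relation has exactly one letter $x\in\mathcal N$, so $x\in\Pi+\gen{D_0}$. If $|\bar Z|>1$, then $\gen{D_0}\leq\Pi$. If not, then $|\Pi|\leq2$ by Lemma~\ref{Pi}, since for cyclic $Y$ all classes of $\bar H$ are singletons. In both cases the class of $x$ is symmetric, a contradiction.
\end{proof}

\begin{lemma}\label{index}
Let $Y$ be cyclic and $D\neq\emptyset$. Then $|\bar G:\bar U|$ is $r$ if $Z=\emptyset$, and $2r$ otherwise.
\end{lemma}
\begin{proof}
By Lemma~\ref{side}, $\bar Z$ has at most one element modulo $\bar U$. Using $\theta$, we see that the index is as stated or half of that. Suppose the latter, and put $a=\lceil r/2\rceil$. Then $\bar U$ contains the class $I=\{ay\}$ if $r$ is even, and $I=\bar Z+(a-1)y$ if $r$ is odd. The preimage of $I$ is $N_{a,a}$. Let $\rho$ be the distance from $0$ in $\Cay(\bar U,D)$. By Lemma~\ref{exchange} (ii), $\rho(I)\geq r+2-a\geq a+1\geq3$.

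Let $C$ be a class of arcs with image $D$. Then $N_{a,a}\subseteq\gen C$. Since the diameter is at least $3$, we have $\gen C\not\subseteq\Omega$, and the class in Corollary~\ref{one} maps onto the sphere of radius $2$. But $C+C$ meets $L$. By Proposition~\ref{types}, either $C=W$, or $C=X_{s+1}$ is mixed and $X_s\subseteq L$. In the latter case $N_{a,a}+X_s=N_{a,a}$, so the homomorphism of Lemma~\ref{mixed} for $C$ shows that $s=2$.

A word with sum in $\bar U$ has either no top letter or at least $a$ of them, as $\theta$ shows. Since $a\leq R$, it follows that $\partial(\pm v)\geq\min\{\rho(\bar v),a\}$ for $v\in U$. If $C=W$, or if $a$ is even, then $aC$ is symmetric. An element $v\in aC$ with $\rho(\bar v)=a$ then lies in $N_{a,a}$, contrary to $\rho(I)>a$.

So $C=X_3$ is mixed and $a$ is odd. Then $\rho(I)\geq4$, so $C$ gives a triple of kind (c) and $\Cay(\bar U,D)$ is a cycle. Moreover $B\subseteq C+C$, so $M=0$ and $W=\{w\}\subseteq L$. Take $v\in(a-1)C$ with $\rho(\bar v)=a-1$. Then $N_{a-1,a-1}=\{\pm v\}$. The element $v+w$ has a symmetric class, satisfies $\partial(v+w)\in\{a-1,a\}$, and is not in $N_{a,a}$. Hence $v+w=-v$ and $2\bar v=0$. This is impossible in a cycle of diameter greater than $a$.
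\end{proof}

\begin{prop}\label{split}
The group $G'/L$ is a layer of the form {\rm(L1)} or {\rm(L2)}, with top $\bar\beta$ and side $D$. Its parts are unions of classes. They are classes unless $Y$ is exceptional and $D\neq\emptyset$, and the parts in $\gen D$ are always classes. If $D\neq\emptyset$, then $S''$ is admissible with bound $\min\{R,r\}$.
\end{prop}
\begin{proof}
The assertions about the layer follow from Lemmas~\ref{pure3}, \ref{mixed}, \ref{Pi}, \ref{side} and \ref{index}. Let $D\neq\emptyset$. Condition (A1) holds for $S''$ since $\theta$ does not vanish on top letters, and (A4) holds by Lemma~\ref{side}. By Lemmas~\ref{Pi} (i) and \ref{index}, a word with sum in $\bar U$ has either no top letter or at least $r$ of them. This gives (A2).

Every class $C\subseteq S''$ has image $\{0\}$ or $D$, so there is a circuit $CY^r$ or $C^2Y^r$. If $C$ has type greater than $r+1$, then the latter circuit is tight. It is not of the form $C^{r+2}$, so $C$ is mixed by Proposition~\ref{types}. We obtain a tight circuit $X_{r+1}Y^r$, although $X_{r+1}$ satisfies Proposition~\ref{types} (i). So (A3) holds.
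\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{trans}}

By a \emph{transitive extension} of an abelian group we mean a permutation group on it that contains all translations. Its \emph{suborbits} are the orbits of the stabilizer of $0$. They form a Schur partition. The next lemma is the generalized wreath product of Evdokimov and Ponomarenko \cite{EP}.

\begin{lemma}\label{glue}
Let $L\leq U\leq G$. Let $A_1$ be a transitive extension of $U$ permuting the cosets of $L$, and $A_2$ one of $G/L$ permuting the cosets of $U/L$. Suppose that $A_1$ and the stabilizer of $U/L$ in $A_2$ induce the same group on $U/L$. Then $G$ has a transitive extension that induces $A_2$ on $G/L$, and whose suborbits are those of $A_1$ and the preimages of those of $A_2$ outside $U/L$.
\end{lemma}
\begin{proof}
Take all permutations $f$ of $G$ that induce an element of $A_2$, and for which $u\mapsto f(g+u)-f(g)$ lies in $A_1$ for every $g\in G$. By the hypothesis, each element of $A_2$ lifts, independently on each coset of $U$, and each element of $A_1$ extends. The group also contains the translation of any single coset of $U$ by any element of $L$. The description of the suborbits follows.
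\end{proof}

\begin{prop}\label{group}
The parts of a layer, and the cells of a tower, are the suborbits of a transitive extension.
\end{prop}
\begin{proof}
Let $V$ be a layer, and let $\Delta$ be a transitive extension of $\gen D$ whose suborbits are the parts in $\gen D$. Such a group exists, because distance-regular circulants are distance-transitive. We construct a transitive extension of $V$ whose suborbits are the parts, and in which the stabilizer of $\gen D$ induces $\Delta$.

For (L1) take ${\rm Aut}(\Theta)\times\Delta$, and for (L3) take the automorphism group of $\Cay(V,T)$. These work because the digraphs concerned are visibly weakly distance-transitive. For (L2) of kind (a) or (b), let $\Delta'=\Delta$ if $D\neq\emptyset$, and $\Delta'=\Sym(F)$ otherwise. In (a), take the group generated by the translations and by $1\times\Delta'$, acting on $\gen y\times F$ and fixing all other points. In (b), take $\Z_{2r}\times\Delta'$. In (c), take the maps $u\mapsto\kappa^iu+c$; here $\Delta$ necessarily consists of the maps $u\mapsto\pm u+c$ on $\gen D$.

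For a tower we use induction on $t$, the case $t=0$ being trivial. Let $A_1$ be the group obtained for $G_2$, and put $L_0=L_1\cap G_2$. By (T3), $A_1$ permutes the cosets of $L_0$ and induces on $G_2/L_0=\gen D$ a group $\Delta$ as above. Apply Lemma~\ref{glue} to $L_0\leq G_2\leq G_2+L_1$, using $\Delta\times\Sym(L_1/L_0)$ on $(G_2+L_1)/L_0$. Then apply it to $L_1\leq G_2+L_1\leq G$, using the group constructed for the first layer. The resulting suborbits are the cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In a tower, $S$ is a union of cells. So the group of Proposition~\ref{group} consists of automorphisms, and the two-way distance is constant on cells. If the tower is separated, then $\Cay(G,S)$ is weakly distance-transitive, hence weakly distance-regular.

Conversely, let $\Cay(G,S)$ be weakly distance-regular. We show by induction on $|G|$ that it has a tower whose cells are the classes of $\A$. We may assume that $G\neq0$. Starting from $S_1=S$, apply Proposition~\ref{split} to $S'=S_i$, and put $L_i=L$ and $S_{i+1}=S''$. Continue as long as the side is nonempty and a large block remains.

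If we reach a nonempty set $S_k$ with no large block, it consists of the small block $\beta$ and possibly a class $X_3\subseteq M$. Put $S_{k+1}=S_k\setminus\beta$, and let $L_k=0$ if $\beta$ contains a sporadic class and $L_k=M$ otherwise. By \eqref{Wdrg} and Lemma~\ref{mixed}, $G_k/L_k$ is a layer with empty side, and its parts are classes. In either case the process ends at a level $k$ with $S_{k+1}\subseteq L_k$.

We next compare $L_i$ with $L_j$ for $j<i\leq k$. Every class in $S_i$ maps to $\{0\}$ or onto the symmetric side $D_j$ of the $j$th layer. If level $i$ comes from a large block with pure class $Y$, then $Y+Y$ meets $L_j$. The classes in $Y+Y$ are unions of $L_i$-cosets, so $L_i\leq L_j$. Suppose that level $i=k$ comes from the small block. If $X_3\subseteq M$, then its image modulo $L_j$ lies in the radical of the image of $W$ or is zero, so $X_3\subseteq L_j$. As $M\subseteq\Omega$, either $L_k\leq L_j$ for all $j<k$, or $B\subseteq L_k$. In the latter case $G_k\subseteq\Omega$, and the cells in $G_k\setminus G_{k+1}$ are among $W$, $\pm X_3$ and $B$. In all cases, $G_{k+1}\leq L_j$ for $j\leq k$.

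We claim that the cells in $G_i\setminus G_{i+1}$ are classes for $i\leq k$. They are $\A$-sets, and we may assume that $L_i\leq L_j$ for all $j<i$. Let $u,u'$ lie in such a cell, and let $j<i$. If the parts of the $i$th layer are classes, then $u\sim u'$ modulo $L_j$. Otherwise that layer is a product $H\times U$ of groups of coprime orders, and the components of $u$ and $u'$ in each factor lie in one class. Modulo $L_j$, each factor maps onto $0$ or onto $\gen{D_j}$. So one of them maps onto $0$, and again $u\sim u'$ modulo $L_j$. Hence $u$ and $u'$ lie in the same part of the $j$th layer for every $j\leq i$. Each $\delta_j$ is constant on parts, and \eqref{dist} uses only (T1) and (T2) at the levels $j\leq i$. So $\td(u)=\td(u')$, which proves the claim.

Finally, let $\Gamma'=\Cay(G_{k+1},S_{k+1})$. For $u\in G_{k+1}$ we have
\[\partial(u)=\min\{\partial_{\Gamma'}(0,u),\delta_1(0),\dots,\delta_k(0)\}.\]
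Thus the two-way distance in $\Gamma'$ determines the class of $u$. It is also constant on classes, because $S_{k+1}$ is an $\A$-set. So $\Gamma'$ is weakly distance-regular, and its classes are those of $\A$ in $G_{k+1}$. By induction it has a tower with these classes as cells, which we append to the first $k$ levels. All cells are now classes. For $i\leq k$, a cell in $G_{i+1}$ maps onto a class in $\gen{D_i}$, which is a part. So (T3) holds, and the tower is separated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trans}]
By Theorem~\ref{main}, a weakly distance-regular circulant has a separated tower. The first paragraph of the proof of that theorem shows that it is weakly distance-transitive.
\end{proof}

\end{document}
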